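# Exact Hausdorff measure of the level sets of fractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be an $(N,d)$-fractional Brownian sheet with indices $H_1\le\dots\le H_N$ and $d<\sum_\ell H_\ell^{-1}$, and let $\beta$ be the Hausdorff dimension of its level sets. We determine the exact Hausdorff measure function of the level sets for all such $N$, $d$ and $H$. It is $r^\beta(\log\log 1/r)^{N-\beta}$, as conjectured by Ayache, Wu and Xiao, unless $d=\sum_{\ell\le p}H_\ell^{-1}$ for some $p$ with $H_p<H_{p+1}$. In those cases the conjecture is false, and the correct function is $r^\beta\log(1/r)\log\log\log(1/r)$. In every case the Hausdorff measure on a fixed level set equals the local time multiplied by a deterministic continuous density.

We also obtain a law of the iterated logarithm for the local times, the exact Hausdorff measure function of the graph, and the Euclidean measure functions for the level sets of strongly locally nondeterministic fields, including the stochastic heat equation.

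## 1. Introduction

Let $H=(H_1,\dots,H_N)$ with $0<H_1\le\dots\le H_N<1$. The real-valued fractional Brownian sheet of index $H$ is the continuous centered Gaussian field $B_0$ on $\mathbb R_+^N$ with

$$\mathbb E[B_0(s)B_0(t)]=\prod_{\ell=1}^N\tfrac12\big(s_\ell^{2H_\ell}+t_\ell^{2H_\ell}-|s_\ell-t_\ell|^{2H_\ell}\big).\tag{1.1}$$

Taking $d$ independent copies of $B_0$ as coordinates gives the $(N,d)$-sheet $B$. If $A$ is a diagonal matrix with positive entries $a_\ell$, then

$$B(A\,\cdot)\overset{d}{=}\Big(\prod_\ell a_\ell^{H_\ell}\Big)B(\cdot).\tag{1.2}$$

We study the level sets $\Gamma_x=\{t\in(0,\infty)^N:B(t)=x\}$, and assume throughout that $d<\sum_\ell H_\ell^{-1}$. Xiao and Zhang [20] showed that this condition characterizes the existence of square-integrable local times. Ayache, Wu and Xiao [1] proved that the local times are then jointly continuous, so that each $\Gamma_x$ carries a measure $L(x,\cdot)$.

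Let $\tau$ be the integer with $\sum_{\ell<\tau}H_\ell^{-1}\le d<\sum_{\ell\le\tau}H_\ell^{-1}$, and put

$$h=H_\tau,\qquad p=\#\{\ell:H_\ell<h\},\qquad m=\#\{\ell:H_\ell=h\},\qquad q=\sum_{\ell\le p}H_\ell^{-1}.$$

Then $q\le d<q+m/h$. The Hausdorff dimension of the level sets, found in [2], is

$$\beta=N-p-h(d-q).\tag{1.3}$$

It remains to find a function $\varphi$ whose Hausdorff measure $\varphi\text{-}m$ is positive and locally finite on $\Gamma_x$, and to decide whether this measure recovers the local time. For Brownian motion this was done by Taylor and Wendel [16] and Perkins [10]. Isotropic Gaussian fields were treated by Xiao [18] and by Baraka and Mountford [3]. Lee [8] found the measure function for sheets with $H_1=\dots=H_N$. For the stochastic heat equation, Lee and Xiao [9] found it with respect to the parabolic metric, in which the anisotropy disappears. For sheets with unequal indices and the Euclidean metric, it was conjectured in [1, Remark 3.8] that the answer is

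$$\varphi_1(r)=r^\beta(\log\log 1/r)^{N-\beta}.$$

To our knowledge this has remained open.

The purpose of this paper is to solve the problem for all indices; see Theorem 3.1. Call $(H,d)$ *resonant* if $q=d$, that is, if $d=\sum_{\ell\le p}H_\ell^{-1}$ for some $p<N$ with $H_p<H_{p+1}$. With $\kappa=N-\beta$, the exact measure function is

$$\varphi(r)=\begin{cases}r^\beta(\log\log 1/r)^{\kappa}&\text{if }q<d,\\[2pt] r^\beta\log(1/r)\,\log\log\log(1/r)&\text{if }q=d.\end{cases}\tag{1.4}$$

Thus the conjecture holds exactly when there is no resonance. The simplest resonant example is $N=d=2$ and $H_1=\frac12<H_2$. Under resonance, freezing the last $N-p$ variables leaves a field in its critical dimension. This explains the logarithms, which are those found by Ray [12] and Taylor [15] for the planar Brownian path.

Several tools come from earlier work. Independent frequency bands were introduced into covering arguments by Talagrand [13]. Coverings based on sojourn times, and lower moment bounds from clustered configurations, go back to [14]. They were developed by Hakiki, Lee and Xiao [7], who proved an upper bound with the triple logarithm for the range of a critical isotropic field. Our passage from almost every level to a fixed level is in the spirit of [5].

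The resonant case needs three further ingredients. A determinant comparison reduces the growth of the moments from $(n!)^p$ to $n!$. Projection onto the last $N-p$ variables turns the densities of the local time into a martingale. Finally, a covering by cylinders in three tiers handles the points at which the local time is small.

Section 2 collects the covariance estimates. Section 3 states and proves the main theorem. Section 4 treats the law of the iterated logarithm, the graph, and other anisotropic fields.

We use the following notation. The class of compact intervals (rectangles) in $(0,\infty)^N$ is $\mathcal A$. Lebesgue measure is $\lambda$, and $\|\cdot\|_n$ is the norm of $L^n(\mathbb P)$. The function $\rho(v)=\max_\ell|v_\ell|^{H_\ell}$ is subadditive. Inequalities between symmetric matrices refer to quadratic forms. The letter $c$ denotes a positive finite constant that may change from line to line, and constants that are used again are written $c_{i,j}$. Constants depend only on $N,d,H$ and the interval $I\in\mathcal A$ under consideration. In particular, they never depend on the order of a moment.

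## 2. Covariance estimates and frequency bands

Let $Z_\ell$ be a real fractional Brownian motion of index $H_\ell$. Its Cameron–Martin space $\mathcal H_\ell$ consists of the real functions

$$f(s)=\int(e^{is\xi}-1)|\xi|^{-H_\ell-1/2}g(\xi)\,d\xi,\qquad g\in L^2(\mathbb R).$$

It contains every $f\in C_c^\infty(0,\infty)$, with $\|f\|^2\le c\int|\hat f(\xi)|^2|\xi|^{2H_\ell+1}d\xi$. By (1.1), the Cameron–Martin space of $B_0$ is $\mathcal H=\bigotimes_\ell\mathcal H_\ell$. Part (i) of the next lemma plays the role of [1, Lemma 2.2].

**Lemma 2.1.** *Let $I\in\mathcal A$.*

(i) *For all $t^j\in I$ and $u_j\in\mathbb R$,*
$$\operatorname{Var}\Big(\sum_ju_jB_0(t^j)\Big)\ge c\sum_\ell\operatorname{Var}\Big(\sum_ju_jZ_\ell(t^j_\ell)\Big).$$

(ii) *For every $x\in\mathbb R^d$, the laws of $B$ and $B-x$ on $C(I,\mathbb R^d)$ are equivalent.*

(iii) *Let $t\in(0,\infty)^N$. A Borel functional of the path that is unchanged by adding any continuous function constant near $t$ is almost surely constant.*

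**Proof.** Choose $\zeta\in C_c^\infty(0,\infty)$ equal to one on each coordinate projection of $I$. If $f\in\mathcal H_\ell$, then $f(t_\ell)\prod_{k\ne\ell}\zeta(t_k)$ has norm at most $c\|f\|$ in $\mathcal H$ and equals $f(t_\ell)$ on $I$. The standard deviation of $\sum u_jB_0(t^j)$ is the supremum of $\sum u_jF(t^j)$ over the unit ball of $\mathcal H$, and similarly for $Z_\ell$. This gives (i). Since $\prod_k\zeta(t_k)\in\mathcal H$, the Cameron–Martin theorem gives (ii).

Smooth functions are dense in $\mathcal H_\ell$. For such an $f$ and a smooth cutoff $\zeta_0$ equal to one near $0$, scaling shows that $(f(s)-f(t_\ell))\zeta_0((s-t_\ell)/\delta)$ has norm $O(\delta^{1-H_\ell})$. Hence functions constant near $t_\ell$ are dense in $\mathcal H_\ell$. Taking tensor products, functions constant near $t$ are dense in $\mathcal H$. A measurable functional that is invariant under a dense subspace of Cameron–Martin shifts is almost surely constant [4, Section 2.5]. This proves (iii). □

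Pitt [11] proved that, for points in a fixed compact subset of $(0,\infty)$,

$$\operatorname{Var}\big(Z_\ell(s)\mid Z_\ell(s_1),\dots,Z_\ell(s_n)\big)\ge c\min_i|s-s_i|^{2H_\ell}.\tag{2.1}$$

Given $t^0,\dots,t^n\in I$, let $\Sigma$ and $\Sigma_\ell$ be the covariance matrices of

$$\big(B_0(t^j)-B_0(t^0)\big)_{1\le j\le n}\qquad\text{and}\qquad\big(Z_\ell(t^j_\ell)-Z_\ell(t^0_\ell)\big)_{1\le j\le n}.$$

A covariance determinant is the product of the successive conditional variances, and conditional variances are superadditive for independent sums. Lemma 2.1 and (2.1) therefore give

$$\Sigma\ge c\sum_\ell\Sigma_\ell,\qquad \det\Sigma\ge c^n\prod_{j=1}^n\delta_j^2,\qquad \delta_j=\max_\ell\min_{0\le i<j}|t^j_\ell-t^i_\ell|^{H_\ell}.\tag{2.2}$$

The bound on the determinant is the sectorial local nondeterminism of [17].

By (1.1), the rectangular increment of $B_0$ from $t$ to $t+v$ in a set $S$ of coordinates has standard deviation $\prod_{\ell\in S}|v_\ell|^{H_\ell}\prod_{\ell\notin S}t_\ell^{H_\ell}$. Summing over nonempty $S$, for $t,t+v\in I$ we obtain

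$$B_0(t+v)-B_0(t)=\sum_\ell\big[B_0(t+v_\ell e_\ell)-B_0(t)\big]+\mathcal R(v),\qquad\|\mathcal R(v)\|_2\le c\rho(v)^2.\tag{2.3}$$

The $\ell$th bracket is distributed as a bounded multiple of $Z_\ell(t_\ell+v_\ell)-Z_\ell(t_\ell)$, as a process in $v_\ell$. In particular $\|B_0(t)-B_0(s)\|_2\le c\rho(t-s)$. By Dudley's entropy bound, almost surely, for all small $\delta$,

$$|B(t)-B(s)|\le\delta\log(1/\delta)\quad\text{whenever }s,t\in I,\ \rho(t-s)\le\delta.\tag{2.4}$$

Finally, we use the harmonizable representation

$$B_0(t)=c\int_{\mathbb R^N}\prod_\ell\frac{e^{it_\ell\xi_\ell}-1}{|\xi_\ell|^{H_\ell+1/2}}\,\widehat W(d\xi),$$

where $\widehat W$ is the Fourier transform of a real white noise. Restricting the integral to $\{a\le\rho(\xi)<b\}$ in each coordinate of $B$ defines the component $B^{a,b}$ in the *band* $[a,b)$. Components in disjoint bands are independent.

**Lemma 2.2.** *For $t,t+v\in I$, the remainder $\widetilde B=B-B^{a,b}$ satisfies*

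$$\|\widetilde B(t+v)-\widetilde B(t)\|_2\le c\Big(\sum_\ell a^{1/H_\ell-1}|v_\ell|+b^{-1}\Big).\tag{2.5}$$

**Proof.** For the frequencies with $\rho(\xi)<a$, change one coordinate of $t$ at a time. The $\ell$th change has variance at most
$$cv_\ell^2\int_{|\xi|\le a^{1/H_\ell}}|\xi|^{1-2H_\ell}d\xi=cv_\ell^2a^{2/H_\ell-2}.$$
The frequencies with $\rho(\xi)\ge b$ contribute variance at most $c\sum_\ell\int_{|\xi|\ge b^{1/H_\ell}}|\xi|^{-2H_\ell-1}d\xi=cb^{-2}$. □

## 3. Hausdorff measure of the level sets

We take the jointly continuous local time of [1, Theorem 3.1]; see also [19, Theorem 8.2]. The measure $L(x,\cdot)$ is carried by $\Gamma_x$ and charges no coordinate hyperplane. For Borel $F\ge0$,

$$\int F(B(t),t)\,dt=\int_{\mathbb R^d}\int F(x,t)\,L(x,dt)\,dx.\tag{3.1}$$

Recall that $\varphi\text{-}m(E)=\lim_{\delta\to0}\inf\sum_i\varphi(\operatorname{diam}A_i)$, where the infimum is over covers of $E$ by sets of diameter at most $\delta$.

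**Theorem 3.1.** *Assume $d<\sum_\ell H_\ell^{-1}$, and let $\varphi$ be given by (1.4). There is a deterministic continuous function $w:(0,\infty)^N\to(0,\infty)$ such that, for every $x\in\mathbb R^d$, almost surely,*

$$\varphi\text{-}m(\Gamma_x\cap E)=\int_Ew(t)\,L(x,dt)\quad\text{for all Borel }E\subset(0,\infty)^N.\tag{3.2}$$

*In particular, for $I\in\mathcal A$, the measure $\varphi\text{-}m(\Gamma_x\cap I)$ is almost surely finite. It is positive on the event $\{L(x,I)>0\}$, which has positive probability.*

**Remark 3.2.** In the resonant case $\varphi_1/\varphi\to0$, so $\varphi_1\text{-}m(\Gamma_x)=0$ almost surely. The lower bound stated in [1, Theorem 4.2] therefore fails in that case. So does the moment estimate (3.59) of [1]: at $n=1$ and $x=0$ its left side has order $r^\beta\log(1/r)$. Joint continuity does not require such sharp estimates, and it is the only result of [1] that we use.

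We first prove two-sided bounds for almost every level, and then identify the density and pass to a fixed level. Fix $I\in\mathcal A$. We begin with the moments of the local time near the level $B(t)$.

**Lemma 3.3.** *Let $V\subset I$ be an interval, $t\in V$, $z\in\mathbb R^d$ and $0<r\le1$.*

(i) *If $q<d$ and all sides of $V$ are at most $r$, then for every $n\ge1$,*
$$\|L(B(t)+z,V)\|_n\le cn^\kappa r^\beta.$$

(ii) *Let $q=d$ and $R=e^Jr^h$. Suppose that the $\ell$th side of $V$ is at most $R^{1/H_\ell}$ for $\ell\le p$, and at most $r$ for $\ell>p$. There is a constant $J_0$ such that, if $J\ge J_0$ and $n^{2N+2}\le J$, then*
$$\|L(B(t)+z,V)\|_n\le cnJr^\beta.$$

**Proof.** Put $t^0=t$. Mollifying the local time with Gaussian kernels and using Fatou's lemma gives

$$\mathbb E[L(B(t)+z,V)^n]\le\int_{V^n}(\det\Sigma)^{-d/2}\,dt^1\cdots dt^n.\tag{3.3}$$

(i) Fix $t^0,\dots,t^{j-1}$, where $j\le n$. Then
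$$\lambda\{t^j\in V:\delta_j\le y\}\le\prod_\ell\min(2ny^{1/H_\ell},r).$$
Let $\varepsilon=(r/n)^h$. For $y\le\varepsilon$ we bound the product by $cn^{p+m}y^{q+m/h}r^{N-p-m}$, and for $y>\varepsilon$ by $cn^py^qr^{N-p}$. Since $q<d<q+m/h$,

$$\int_V\delta_j^{-d}\,dt^j=d\int_0^\infty y^{-d-1}\lambda\{\delta_j\le y\}\,dy\le cn^p\varepsilon^{q-d}r^{N-p}=cn^\kappa r^\beta.$$

Now use (2.2) and integrate $t^n,\dots,t^1$ in turn.

(ii) Fix the coordinates $\ell>p$ of all the points. Let $g\le r$ be the smallest gap among $t^0_{p+1},\dots,t^n_{p+1}$, which we may assume positive. By (2.1), the diagonal entries of $\Sigma_{p+1}^{-1}$ are at most $cg^{-2h}$. Taking the trace shows that $\Sigma_{p+1}\ge c\eta^2\mathrm{Id}$, where $\eta=g^h/\sqrt n$. Hence

$$\Sigma\ge cA,\qquad A=\sum_{\ell\le p}A_\ell,\qquad A_\ell=\Sigma_\ell+\eta^2\mathrm{Id}.$$

Put $K=\log(R/\eta)\ge J$. We claim that

$$\int(\det A)^{-d/2}\le(cnK)^n,\tag{3.4}$$

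where the integration is over the first $p$ coordinates of $t^1,\dots,t^n$.

For $\ell\le p$ write $y_\ell(i,j)=|t^i_\ell-t^j_\ell|^{H_\ell}\vee\eta$, and let $\bar y=\max_{\ell\le p}y_\ell$. These functions satisfy the triangle inequality. As in (2.2),

$$\det A_\ell\ge c^n\prod_j\min_{i<j}y_\ell(i,j)^2,\qquad\det A\ge c^n\prod_j\Delta_j^2,\qquad\Delta_j=\max_{\ell\le p}\min_{i<j}y_\ell(i,j).\tag{3.5}$$

Call a configuration *balanced* if $\bar y(i,j)\le e^{\sqrt K}y_\ell(i,j)$ for all $i<j$ and all $\ell\le p$.

*Unbalanced configurations.* Suppose the inequality fails for $i,j,\ell$. On the vector $e_j-e_i$, with $e_0=0$, the form $A_\ell$ is at most $3e^{-2\sqrt K}$ times the form $A$. All eigenvalues of $A^{-1/2}A_\ell A^{-1/2}$ are at most one, so
$$\det A_\ell\le3e^{-2\sqrt K}\det A.$$
We also have $\det A_k\le\det A$ for every $k\le p$. Since $d=\sum_{k\le p}1/H_k$, it follows that

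$$(\det A)^{-d/2}\le ce^{-\sqrt K}\prod_{k\le p}(\det A_k)^{-1/(2H_k)}.$$

On an interval of length at most $R^{1/H_k}$, the function $s\mapsto(\min_{i<j}|s-t_k^i|\vee\eta^{1/H_k})^{-1}$ has integral at most $cnK$. By (3.5), the unbalanced configurations therefore contribute at most $ce^{-\sqrt K}(cnK)^{np}$. This is at most one if $J_0$ is large, because $n\le K^{1/6}$.

*Balanced configurations.* Fix $t^0,\dots,t^{j-1}$ and $y\in[\eta,R]$. Let $F_y$ be the set of positions of $t^j$, in the first $p$ coordinates, that satisfy $\Delta_j\le y$ and the balance inequalities for all pairs $(i,j)$ with $i<j$. We always have $\lambda(F_y)\le cn^py^d$.

Call $y$ *exceptional* if some $\bar y(i,i')$ with $i,i'<j$ lies in $(y,2e^{\sqrt K}y]$. The exceptional values have $dy/y$-measure at most $cn^2\sqrt K$.

Suppose that $y$ is not exceptional and $t^j\in F_y$. For each $\ell\le p$ choose $i_\ell<j$ with $y_\ell(i_\ell,j)\le y$. Balance gives $\bar y(i_\ell,j)\le e^{\sqrt K}y$. Hence $\bar y(i_\ell,i_1)\le2e^{\sqrt K}y$, and so $\bar y(i_\ell,i_1)\le y$. It follows that $\bar y(i_1,j)\le2y$. Thus $\lambda(F_y)\le cny^d$ for such $y$.

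Since $\eta\le\Delta_j\le R$, the integral of $\Delta_j^{-d}$ over the balanced positions of $t^j$ is at most

$$1+d\int_\eta^Ry^{-d-1}\lambda(F_y)\,dy\le c\big(nK+n^{p+2}\sqrt K\big)\le cnK.$$

Successive integration and (3.5) prove (3.4).

It remains to integrate the coordinates $\ell>p$. We have $K=J+h\log(r/g)+\frac12\log n$. If $t^1_{p+1},\dots,t^n_{p+1}$ are independent and uniform on an interval of length $r$, then $g\le ur$ with probability at most $cn^2u$. The $L^n$-norm of $K$ is therefore at most $c(J+n)\le cJ$. Since $\beta=N-p$, the integral in (3.3) is at most $(cnJr^\beta)^n$. □

These estimates give the lower bound for the Hausdorff measure.

**Lemma 3.4.** *Almost surely, for almost every $x$, we have $L(x,E)\le c\,\varphi\text{-}m(\Gamma_x\cap E)$ for all Borel $E\subset I$.*

**Proof.** Let $D_j(t)$ be the dyadic cube of side $2^{-j}$ containing $t$. We show that almost surely, for almost every $t\in I$,

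$$\limsup_{j\to\infty}\frac{L(B(t),D_j(t)\cap I)}{\varphi(2^{-j})}\le c.\tag{3.6}$$

If $q<d$, apply Lemma 3.3(i) with $n=\lceil2\log j\rceil$. By Markov's inequality, the ratio exceeds a suitable constant with probability at most $j^{-2}$. The Borel–Cantelli lemma and Fubini's theorem give (3.6).

Let $q=d$, and let $\pi$ be the projection onto the last $\beta=N-p$ coordinates. Let $\mu_x$ be the image under $\pi$ of $L(x,\cdot\cap I)$. For $s\in\mathbb R^\beta$ set
$$f_j(x,s)=2^{j\beta}\mu_x(D_j(s)),\qquad f_k^*=\max_{0\le j\le2^k}f_j.$$
For fixed $x$, the sequence $f_j$ is a martingale with respect to Lebesgue measure on $\mathbb R^\beta$. The inequalities of Hölder and Doob give

$$\int(f_k^*)^n\,d\mu_x=\int(f_k^*)^nf_{2^k}\,ds\le(1+1/n)^n\int f_{2^k}^{\,n+1}\,ds\le e\int f_{2^k}^{\,n}\,d\mu_x.$$

Integrate over $x$ using (3.1). Then apply Lemma 3.3(ii) with $r=2^{-2^k}$, $J=2^k$ and $n=\lceil2\log k\rceil$. For large $k$ we obtain

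$$\mathbb E\int_If_k^*(B(t),\pi t)^n\,dt\le(cn2^k)^n.$$

Thus, for a suitable $c$, the set of $t$ with $f_k^*(B(t),\pi t)>c2^k\log k$ has expected measure at most $k^{-2}$. Almost every $t$ lies in only finitely many of these sets. For $2^{k-1}<j\le2^k$ we have $\varphi(2^{-j})\asymp2^{-j\beta}2^k\log k$, and (3.6) follows.

By (3.1), for almost every $x$ the bound (3.6) holds at $L(x,\cdot)$-almost every $t$, with $x$ in place of $B(t)$. Let $G_{j_0}$ be the set of $t\in I$ such that $L(x,D_j(t)\cap I)\le2c\varphi(2^{-j})$ for all $j\ge j_0$. A small set $A$ meets boundedly many dyadic cubes of comparable size, so $L(x,A\cap G_{j_0})\le c\varphi(\operatorname{diam}A)$. Sum over a cover of $\Gamma_x\cap E$ and let $j_0\to\infty$. □

For the upper bound we need scales at which the path has a long sojourn near $B(t)$. Put

$$\alpha=1/H_N-1,\qquad\gamma=1+2/\alpha.$$

Let $\theta=1/(4\gamma)$ if $q<d$, and $\theta=\min\{1/(4\gamma),\,1-H_p/h\}$ if $q=d$. A *scale* is a triple $(\varepsilon,n,J)$, with $n$ a positive integer, such that

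$$J\ge J_0,\qquad(2n)^{2N+2}\le J\le\theta\log(1/\varepsilon).$$

Its band is $[\varepsilon^{-1}e^{-\gamma J},\varepsilon^{-1}e^J)$. We also attach to it a length $r$, a box $W$ and a number $\omega$. If $q<d$, these are

$$r=n\varepsilon^{1/h},\qquad W=\prod_\ell[0,\,r\wedge n\varepsilon^{1/H_\ell}],\qquad\omega=n^\kappa r^\beta\varepsilon^d=\lambda(W).$$

If $q=d$, they are

$$r=\varepsilon^{1/h},\qquad W=\prod_{\ell\le p}[0,(e^J\varepsilon)^{1/H_\ell}]\times[0,r]^{N-p},\qquad\omega=nJr^\beta\varepsilon^d.$$

In both cases

$$W\subset[0,r]^N,\qquad\rho\le e^J\varepsilon\ \text{ on }W,\qquad\lambda(W)\le e^{dJ}\omega.\tag{3.7}$$

We increase $J_0$ when necessary. In particular $I+W$ stays in a fixed larger interval, to which we apply the preceding estimates. For $t\in I$ define

$$S_t(u)=\lambda\{v\in W:|B(t+v)-B(t)|\le u\varepsilon\}.$$

**Lemma 3.5.** *There are constants $\Lambda,c_{3,1},c_{3,2}$ such that, for every scale and every $t\in I$,*
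$$\mathbb P\{S_t(\Lambda)\ge c_{3,1}\omega\}\ge e^{-c_{3,2}n}.$$

**Proof.** Let $G=\int_W\exp(-|B(t+v)-B(t)|^2/2\varepsilon^2)\,dv$. With $v^0=0$ and $t^j=t+v^j$,

$$\mathbb E[G^n]=\int_{W^n}\det(\mathrm{Id}+\varepsilon^{-2}\Sigma)^{-d/2}\,dv^1\cdots dv^n.\tag{3.8}$$

The matrix here is the covariance of the normalized increments with independent standard noise added. Conditioning each variable on a single earlier one shows that, for any choice of indices $a(j)\in\{0,\dots,j-1\}$,

$$\det(\mathrm{Id}+\varepsilon^{-2}\Sigma)\le\prod_j\big(2+c\varepsilon^{-2}\rho(v^j-v^{a(j)})^2\big).\tag{3.9}$$

We claim that $\|G\|_n\ge c\omega$.

Suppose $q<d$. By (2.3), $\Sigma\le c(\sum_\ell\Sigma_\ell+\Sigma_{\mathcal R})$, where $\Sigma_{\mathcal R}$ is the covariance of the remainders. For nonnegative definite $P$ and $P'$,
$$\det(\mathrm{Id}+P+P')\le\det(\mathrm{Id}+P)\det(\mathrm{Id}+P'),$$
so we may treat these terms separately.

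For $\Sigma_\ell$, order the points by their $\ell$th coordinate and write the gaps as $z_j\varepsilon^{1/H_\ell}$. Then $\sum z_j\le n$, and the argument for (3.9) gives
$$\det(\mathrm{Id}+c\varepsilon^{-2}\Sigma_\ell)\le\prod_j(2+cz_j^{2H_\ell})\le c^n.$$
The diagonal entries of $\varepsilon^{-2}\Sigma_{\mathcal R}$ are at most $cn^4\varepsilon^2\le c$, so Hadamard's inequality bounds the remaining determinant by $c^n$. The integrand in (3.8) is thus bounded below by the $n$th power of a positive constant. Since $\lambda(W)=\omega$, the claim follows.

Suppose $q=d$. There are $J'\ge J/3$ numbers of the form $8^i\varepsilon$, $i\ge0$, that do not exceed $e^J\varepsilon/4$. Choose $y_1>\dots>y_n$ among them, and choose indices $a(j)\in\{0,\dots,j-1\}$. Consider the configurations with

$$v^j_\ell-v^{a(j)}_\ell\in[y_j^{1/H_\ell},\,2y_j^{1/H_\ell}]\quad(\ell\le p),\qquad v^j_\ell\in[0,r]\quad(\ell>p).$$

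They lie in $W^n$ and have volume $r^{n\beta}\prod_jy_j^d$. By (3.9), they contribute at least $(cr^\beta\varepsilon^d)^n$ to (3.8). The same is true after any permutation of the labels $1,\dots,n$.

All the sets obtained in this way are disjoint. Indeed, induction shows that the unique smallest gap among $v^0_1,\dots,v^j_1$ has left end $v^{a(j)}_1$ and right end $v^j_1$. The configuration therefore determines its last point, that point's parent, and $y_n$. Removing the last point and repeating recovers all the choices. The number of sets is
$$(n!)^2\binom{J'}{n}\ge(cnJ)^n,$$
which proves the claim.

By the occupation formula,
$$G\le S_t(\Lambda)+\int_{|z|>\Lambda\varepsilon}e^{-|z|^2/2\varepsilon^2}L(B(t)+z,t+W)\,dz.$$
Lemma 3.3 gives $\|L(B(t)+z,t+W)\|_{2n}\le c\omega\varepsilon^{-d}$ uniformly in $z$. By Minkowski's inequality, for a sufficiently large constant $\Lambda$, both $\|S_t(\Lambda)\|_n$ and $\|S_t(\Lambda)\|_{2n}$ lie between constant multiples of $\omega$. The Paley–Zygmund inequality applied to $S_t(\Lambda)^n$ completes the proof. □

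**Lemma 3.6.** *Consider $M$ scales with the same $n$, with disjoint bands, and with third parameters at least $J$. For $t\in I$, the probability that $S_t(\Lambda+2)<c_{3,1}\omega/2$ at all these scales is at most*

$$\exp(-Me^{-c_{3,3}n})+M\exp(-e^J).$$

**Proof.** Consider one scale $(\varepsilon,n,J)$, and let $\widetilde B$ be the remainder after removing its band. By (2.5) and (3.7), for $v\in W$,

$$\|\widetilde B(t+v)-\widetilde B(t)\|_2\le c\big(e^J\varepsilon\,(e^{-2J/\alpha})^\alpha+\varepsilon e^{-J}\big)\le c\varepsilon e^{-J}.$$

Let $\mathcal B$ be the event that $\{v\in W:|\widetilde B(t+v)-\widetilde B(t)|>\varepsilon\}$ has measure greater than $c_{3,1}\omega/4$. The Gaussian tail bound, Markov's inequality and (3.7) give $\mathbb P(\mathcal B)\le\exp(-e^J)$ if $J_0$ is large.

Let $\mathcal E$ be the event that the analogue of $S_t(\Lambda+1)$ for the band component is at least $3c_{3,1}\omega/4$. By Lemma 3.5,
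$$\mathbb P(\mathcal E)\ge e^{-c_{3,2}n}-\exp(-e^J)\ge e^{-c_{3,3}n}.$$
On $\mathcal E\setminus\mathcal B$ we have $S_t(\Lambda+2)\ge c_{3,1}\omega/2$. The events $\mathcal E$ for the different scales are independent, and the lemma follows. □

We now cover the graph $\operatorname{Gr}B(E)=\{(t,B(t)):t\in E\}$.

**Lemma 3.7.** *Almost surely, the following holds for every compact $E$ in the interior of $I$ and every $\delta>0$. The set $\operatorname{Gr}B(E)$ is covered by finitely many products of a cube of side $r_i\le\delta$ and a ball of radius $u_i\ge r_i$, with*

$$\sum_i\varphi(r_i)u_i^d\le c\lambda(E)+\delta.$$

**Proof.** For each large integer $k$ we construct a finite list of triples $(r_i,u_i,\chi_i)$. Along the list $\chi_i$ is nondecreasing, while $r_i$ and $u_i$ decrease by a factor of at least two at each step. Define the cylinders

$$C_i(t)=\{(s,y):|s-t|_\infty\le r_i,\ |y-B(t)|\le u_i\}.$$

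Call $t\in I$ *$i$-good* if

$$\varphi(r_i)u_i^d\le\chi_i\,\lambda\{s:(s,B(s))\in C_i(t)\}.\tag{3.10}$$

*Choice of the list.* Let $n=\lfloor(\log k)/(4c_{3,3})\rfloor$. A scale enters the list with its length $r$ and with $u=(\Lambda+2)\varepsilon$.

If $q<d$, take the scales $(\varepsilon_i,n,\sqrt k)$ with
$$\log(1/\varepsilon_i)=k+i(1+\gamma)\sqrt k,\qquad1\le i\le\sqrt k.$$
If $q=d$, take the scales $(\varepsilon_i,n,\theta2^{k+i})$ with
$$\log(1/\varepsilon_i)=2^{k+i},\qquad1\le i\le k.$$
In both cases the bands are disjoint and $\varphi(r_i)u_i^d\le c\omega_i$. We may therefore take $\chi_i=c_{3,4}$, a constant independent of $k$. By Lemma 3.6, a given $t$ is good at none of these scales with probability at most $2\exp(-k^{1/4}/2)$.

If $q=d$, append a second group of $k^2$ scales $(\varepsilon,1,J)$, where
$$J=8^k/k^2,\qquad\log(1/\varepsilon)=8^k+j(1+\gamma)J,\qquad1\le j\le k^2.$$
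Their bands are disjoint, and $\varphi(r)u^d\le ck^3\omega$. We give them $\chi=ck^3$. By Lemma 3.6, a given $t$ is good at none of them with probability at most $2e^{-ck^2}$.

In both cases, let $\varepsilon_*$ be the square of the smallest $\varepsilon$ used so far. Append the final triple

$$r=\varepsilon_*^{1/h},\qquad u=\varepsilon_*\log(1/\varepsilon_*),\qquad\chi=c(\log1/\varepsilon_*)^{d+2}.$$

The box $\prod_\ell[0,r\wedge\varepsilon_*^{1/H_\ell}]$ has volume $r^\beta\varepsilon_*^d$, and $\rho\le\varepsilon_*$ on it. By (2.4), almost surely, for all large $k$, every $t\in I$ is good for the final triple.

Let $i(t)$ be the first index at which $t$ is good, or the final index if there is none. The expectation of $\chi_{i(t)}-c_{3,4}$ is at most

$$ck^{d+2}e^{-k^{1/4}/2}\quad\text{if }q<d,\qquad ck^3e^{-k^{1/4}/2}+c\,8^{k(d+2)}e^{-ck^2}\quad\text{if }q=d.$$

These bounds are summable in $k$. Hence, almost surely,

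$$\int_I(\chi_{i(t)}-c_{3,4})\,dt\longrightarrow0\qquad(k\to\infty).\tag{3.11}$$

*Selection of the cylinders.* Write $aC$ for the concentric $a$-fold enlargement of $C$. Let $E_i$ be the set of $i$-good points $t$ such that $(t,B(t))$ lies in no $2C_j(s)$ with $j<i$ and $s$ a $j$-good point. Select a maximal disjoint family of cylinders $C_i(t)$ with $t\in E_i$. The definition of $E_i$ has two consequences:

- Selected cylinders with different indices are disjoint.
- If $C_i(t)$ is selected and contains $(s,B(s))$ with $s\in I$, then $i(s)\ge i$.

The sixfold enlargements of the selected cylinders cover $\operatorname{Gr}B(I)$. To see this, start from any $t\in I$, which is good at some index $i$. If $t\notin E_i$, pass to a $j$-good point $s$ with $j<i$ and $(t,B(t))\in2C_j(s)$. Repeat until reaching a point $s'\in E_{j'}$. The radii at least double at each step, so $(t,B(t))\in4C_{j'}(s')$. By maximality, $C_{j'}(s')$ meets a selected cylinder $C$ of index $j'$. Thus $(t,B(t))\in6C$.

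Keep only the selected cylinders whose sixfold enlargement meets $\operatorname{Gr}B(E)$. Their cubes lie in the $7r_1$-neighborhood $E'$ of $E$ for the norm $|\cdot|_\infty$, and $E'\subset I$ for large $k$. By (3.10) and the two properties above, the sum over these cylinders satisfies

$$\sum\varphi(r_i)u_i^d\le\int_{E'}\chi_{i(s)}\,ds.$$

By (3.11), the right side tends to $c_{3,4}\lambda(E)$. Enlargement changes the sum by a bounded factor, and the lemma follows. □

**Proof of Theorem 3.1.** *Step 1: comparison for almost every level.* For compact $T$, the map $f\mapsto\varphi\text{-}m(f^{-1}(0)\cap T)$ is Borel on the space of continuous paths. Indeed, using open covers, it is an increasing limit of upper semicontinuous functions.

In a cover given by Lemma 3.7, the cubes whose associated balls contain $x$ cover $\Gamma_x\cap E$. Integrate over $x$ and apply Fatou's lemma as $\delta\to0$. Applying the lemma in an interval larger than $I$, we obtain almost surely

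$$\int\varphi\text{-}m(\Gamma_x\cap E)\,dx\le c\lambda(E)\quad\text{for all compact }E\subset I.$$

Take $E=T\cap B^{-1}(K)$, where $T\subset I$ is an interval and $K$ is a closed cube in $\mathbb R^d$. By (3.1),
$$\int_K\varphi\text{-}m(\Gamma_x\cap T)\,dx\le c\int_KL(x,T)\,dx.$$
Lebesgue's differentiation theorem gives $\varphi\text{-}m(\Gamma_x\cap T)\le cL(x,T)$ for almost every $x$ and all $T$ in a countable family of dyadic subintervals. Outer regularity extends this bound to Borel sets. Together with Lemma 3.4, almost surely and for almost every $x$,

$$c^{-1}L(x,E)\le\varphi\text{-}m(\Gamma_x\cap E)\le cL(x,E)\quad\text{for all Borel }E\subset I.\tag{3.12}$$

*Step 2: the density is deterministic.* Define

$$D(x,t)=\lim_{\delta\to0}\sup\Big\{\frac{L(x,A)}{\varphi(\operatorname{diam}A)}:A\text{ closed},\ t\in A,\ 0<\operatorname{diam}A\le\delta\Big\}.$$

We use the density theorems of [6, 2.10.17–2.10.18], which apply because $\varphi$ is continuous and doubling near zero. If $D(x,\cdot)<a$ on a Borel set $E$, then $L(x,E)\le a\,\varphi\text{-}m(E)$. If $D(x,\cdot)>a$ on $E$, then $L(x,E)\ge a\,\varphi\text{-}m(E)$. Thus, whenever (3.12) holds, $D(x,\cdot)$ is the Radon–Nikodým derivative of $L(x,\cdot)$ with respect to $\varphi\text{-}m$ on $\Gamma_x\cap I$. By (3.1), almost surely $c^{-1}\le D(B(t),t)\le c$ for almost every $t\in I$.

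The value of $D$ is unchanged if $A$ ranges instead over finite unions of rational open cubes. For such $A$,
$$L(B(t),A)=\lim_{j\to\infty}\int_A\phi_j(B(s)-B(t))\,ds,$$
where $\phi_j$ is the centered Gaussian density with covariance $j^{-1}\mathrm{Id}$. Using the upper limit for arbitrary paths, $D(B(t),t)$ becomes a Borel functional of the germ of $B-B(t)$ at $t$. By Lemma 2.1(iii), it is almost surely equal to a constant $D_0(t)\in[0,\infty]$.

Let $A$ be a diagonal matrix with positive entries $a_\ell$. It multiplies diameters by a factor between $\min a_\ell$ and $\max a_\ell$. Since $\varphi$ is regularly varying with index $\beta$, (1.2) gives

$$(\max_\ell a_\ell)^{-\beta}D_0(t)\le\Big(\prod_\ell a_\ell^{dH_\ell-1}\Big)D_0(At)\le(\min_\ell a_\ell)^{-\beta}D_0(t).$$

We know that $D_0$ is positive and finite at some point. Hence it is positive, finite and continuous everywhere. Put $w=1/D_0$. By Fubini's theorem and (3.1), almost surely and for almost every $x$, we have $D(x,t)=D_0(t)$ for $L(x,\cdot)$-almost every $t$. This proves (3.2) on $I$ for almost every $x$.

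*Step 3: a fixed level.* Let $\mathcal G$ be the set of $f\in C(I,\mathbb R^d)$ for which the measures $\phi_j(f(s))\,ds$ converge weakly to a measure $\mu$, and the restriction of $\varphi\text{-}m$ to $f^{-1}(0)$ equals $w\mu$. The equality can be tested on countably many compact intervals, so $\mathcal G$ is Borel. We have shown that $\mathbb P\{B-x\in\mathcal G\}=1$ for almost every $x$. By Lemma 2.1(ii), the same holds for every $x$. Exhausting $(0,\infty)^N$ by intervals proves (3.2).

Finally, $\int L(x,I)\,dx=\lambda(I)$, so $\mathbb P\{L(x,I)>0\}>0$ for some $x$. Lemma 2.1(ii) extends this to every $x$. □

## 4. Applications and extensions

### 4.1. The law of the iterated logarithm and the graph

A matching lower bound in the law of the iterated logarithm for $L$ was asked for in [1, Section 4.1]. For fixed $x$ and $t$, the local time at $x$ almost surely vanishes near $t$, so the relevant level is $B(t)$. Let $U(t,r)$ denote the open Euclidean ball.

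**Theorem 4.1.** *For every $t\in(0,\infty)^N$ there is a constant $C(t)\in(0,\infty)$ such that*

$$\limsup_{r\to0}\frac{L(B(t),U(t,r))}{\varphi(r)}=C(t)\quad\text{a.s.}$$

**Proof.** The upper limit lies between constant multiples of $D(B(t),t)=1/w(t)$. It is almost surely constant by Lemma 2.1(iii). □

**Theorem 4.2.** *Let $\psi(r)=r^d\varphi(r)$ and $I\in\mathcal A$. Almost surely, for all compact $E\subset I$,*

$$c^{-1}\lambda(E)\le\psi\text{-}m(\operatorname{Gr}B(E))\le c\lambda(E).$$

**Proof.** Each set in Lemma 3.7 is covered by at most $c(u_i/r_i)^d$ cubes of side $r_i$. This gives the upper bound.

Conversely, let compact sets $A_i$ cover the graph. Those that meet $\mathbb R^N\times\{x\}$ provide a cover of $\Gamma_x\cap E$, and $A_i$ is used for a set of $x$ of measure at most $c(\operatorname{diam}A_i)^d$. Fatou's lemma gives
$$\int\varphi\text{-}m(\Gamma_x\cap E)\,dx\le c\,\psi\text{-}m(\operatorname{Gr}B(E)).$$
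The lower bound follows from Lemma 3.4 and (3.1). □

### 4.2. Strongly locally nondeterministic fields

Let $X$ be a continuous centered Gaussian field on an open subset of $\mathbb R^N$, with $d<\sum_\ell H_\ell^{-1}$ independent coordinates distributed as $X_0$. Assume the following on each compact interval $I$ in its domain.

**(A1)** We have $\|X_0(t)-X_0(s)\|_2\le c\rho(t-s)$ and, for all $n$,
$$\operatorname{Var}(X_0(t)\mid X_0(t^1),\dots,X_0(t^n))\ge c^{-1}\min_j\rho(t-t^j)^2.$$

**(A2)** The field has Gaussian band components, independent for disjoint bands, that satisfy (2.5) for all large $a$. This is the type of decomposition assumed in [5].

**(A3)** Some function in the Cameron–Martin space of $X_0$ equals one on $I$.

The local times of $X$ are jointly continuous by [19, Theorem 8.2].

**Theorem 4.3.** *Assume (A1)–(A3). Define $\varphi$ by (1.4), but with $\kappa=hd/m$ if $p=0$ and $\kappa=1$ if $0<q<d$. Then for every $x$, almost surely,*

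$$c^{-1}L(x,E)\le\varphi\text{-}m(X^{-1}(x)\cap E)\le cL(x,E)\quad\text{for all Borel }E\subset I.$$

*Theorem 4.2 also holds for $X$ with this $\varphi$.*

**Proof.** Apart from (2.4) and (2.5), the proof of (3.12) used the covariance of $B$ only in Lemmas 3.3 and 3.5. We prove these two lemmas for $X$ with the new $\kappa$.

For Lemma 3.3, condition (A1) gives $\det\Sigma\ge c^n\prod\delta_j^2$ with $\delta_j=\min_{i<j}\rho(t^j-t^i)$. For every $y$, the measure of $\{t^j\in V:\delta_j\le y\}$ is bounded by each of

$$cny^{q+m/h}r^{N-p-m},\qquad cny^qr^{N-p},\qquad\lambda(V).$$

We integrate against $y^{-d-1}dy$ in three cases.

- If $0<q<d$, use the first two bounds, splitting at $y=r^h$. This gives $\int_V\delta_j^{-d}\le cnr^\beta$.
- If $q=d$, use all three, splitting at $r^h$ and $R$. This gives $cnJr^\beta$.
- If $p=0$, use the first and third, splitting at $(rn^{-1/m})^h$. This gives $cn^{hd/m}r^\beta$.

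Successive integration proves Lemma 3.3 for $X$.

In the resonant case, the proof of Lemma 3.5 uses only (3.9) and Lemma 3.3, so it applies unchanged. In the other cases we redefine $r$ and $W$. If $p=0$, let $r=n^{1/m}\varepsilon^{1/h}$ and $W=[0,r]^N$. If $0<q<d$, let $r=\varepsilon^{1/h}$ and

$$W=[0,n\varepsilon^{1/H_1}]\times\prod_{\ell\ge2}[0,r\wedge\varepsilon^{1/H_\ell}].$$

For large $J_0$, (3.7) holds and $\lambda(W)=n^\kappa r^\beta\varepsilon^d=\omega$. Moreover, $W$ is the union of a chain of at most $cn$ boxes of $\rho$-diameter at most $\varepsilon$. The chain starts at the origin, and consecutive boxes touch.

Order $v^1,\dots,v^n$ along this chain. Then $\rho(v^j-v^{j-1})\le(1+z_j)\varepsilon$ with $z_j\ge0$ and $\sum z_j\le cn$. By (3.9), $\det(\mathrm{Id}+\varepsilon^{-2}\Sigma)\le c^n$. Hence $\|G\|_n\ge c\omega$, and Lemma 3.5 follows as before.

Lemmas 3.4, 3.6 and 3.7 now hold with the same proofs. They give (3.12) and the result for the graph. Condition (A3) replaces Lemma 2.1(ii) in the passage to a fixed level. □

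**Example 4.4.** Let $X$ have $d$ independent coordinates, each solving $\partial_tX_0=\partial_y^2X_0+\dot W$ on $(0,\infty)\times\mathbb R$ with space-time white noise and zero initial data. Here $H=(\frac14,\frac12)$. The increment bound in (A1) is classical, and (A2) is proved in [5].

Every $f\in C_c^\infty((0,\infty)\times\mathbb R)$ has Cameron–Martin norm at most $\|(\partial_t-\partial_y^2)f\|_{L^2}$, which gives (A3). A bump of height one and $\rho$-radius $\delta$ has norm at most $c/\delta$. Testing against such a bump gives the conditional variance bound in (A1).

The exact Hausdorff measure function of the space-time level sets, in the Euclidean metric, is therefore

$$\varphi(r)=\begin{cases}r^{2-d/4}(\log\log1/r)^{d/4},&d=1,2,3,\\ r\log(1/r)\log\log\log(1/r),&d=4,\\ r^{1/2}\log\log(1/r),&d=5.\end{cases}$$
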